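\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\vertices}{\mathcal{V}}

\begin{document}

\title[Counting cycles in fiber products]{Counting cycles in fiber products:
A sharp Hanna Neumann inequality for unreduced rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rank~1 Hanna Neumann theorem to all ranks. Let $A$ and $B$ be
subgroups of a free group with ranks $r,s\geq 1$, where $A$ is convex in some
left ordering. The ranks of the intersections of $B$ with the conjugates of
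$A$, summed over double cosets, total at most $rs+(r-1)(s-1)$. This bound is
attained for every $r$ and $s$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{labeled digraph} we mean a directed graph with a letter on each
edge, such that distinct edges with the same letter have distinct initial
vertices and distinct terminal vertices. The \emph{fiber product}
$\Lambda\otimes\Gamma$ of two labeled digraphs has a vertex for each pair of
vertices, and an edge for each pair of edges carrying the same letter. We call
$\Lambda$ \emph{orderable} if its vertices can be totally ordered so that, for
any two edges with the same letter, the initial vertices are in the same order
as the terminal vertices. We write $\beta_1$ for the first Betti number.

Our main result is the following:

\begin{thm}\label{thm:main}
Let $\Lambda$ and $\Gamma$ be finite connected labeled digraphs with
$\beta_1(\Lambda)=r\geq1$ and $\beta_1(\Gamma)=s\geq1$. If $\Lambda$ is
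orderable, then
\begin{equation}\label{eq:main}
\beta_1(\Lambda\otimes\Gamma)\ \leq\ rs+(r-1)(s-1).
\end{equation}
Moreover,
\begin{equation}\label{eq:strict}
\beta_1(\Lambda\otimes\Gamma)\ \leq\ (2r-1)(s-1)
\end{equation}
unless $2$-cells can be attached to $\Gamma$ along the images of $s$ circles of
$\Lambda\otimes\Gamma$ so that the resulting complex collapses to a tree.
Both bounds are attained for all $r$ and $s$.
\end{thm}

The inequalities are proved in Section~\ref{sec:count}, and the extremal
examples are given in Section~\ref{sec:sharp}.

Let $w$ be a nontrivial cyclically reduced word that is not a proper power. The
circle $\Lambda$ labeled by $w$ is orderable, and
$\beta_1(\Lambda\otimes\Gamma)$ is the number $\overline\#_w(\Gamma)$ of
equivalence classes of $w$-cycles in $\Gamma$. The case $r=1$ of
Theorem~\ref{thm:main} is therefore the $w$-cycles theorem
$\overline\#_w(\Gamma)\leq\beta_1(\Gamma)$ of Helfer and Wise \cite{HW} and of
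Louder and Wilton \cite{LW}, together with its collapsing conclusion. Helfer and
Wise restate their theorem as
$\beta_1(\Lambda\otimes\Gamma)\leq\beta_1(\Lambda)\beta_1(\Gamma)$. Our examples
show that this product formula fails whenever $r,s\geq2$, even if both graphs
are orderable, and \eqref{eq:main} gives the exact correction.

The Strengthened Hanna Neumann Theorem \cite{Fri,Min} bounds the sum of
$\max\{\beta_1-1,0\}$ over the components of $\Lambda\otimes\Gamma$ by
$(r-1)(s-1)$. It does not count the components with $\beta_1=1$, which
correspond to cyclic intersections of subgroups. Walter Neumann \cite{Neu}
suggested that these too might be controlled by the ranks. Linton \cite{Lin}
confirmed this: for arbitrary subgroups of ranks $r$ and $s$, he bounded the sum
of the ranks over conjugacy classes of intersections by $C(rs)^2$, with $C$ a
universal constant. Jaikin-Zapirain and Linton \cite[Theorem~1.8]{JL} showed
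that the bound $s$ of the $w$-cycles theorem persists for the special class of
strictly reducible subgroups.

To state our result for subgroups, recall from \cite{ADS} that a subgroup $A$ of
a group $G$ is \emph{left relatively convex} if $G/A$ has a $G$-invariant total
order. When $G$ is free, this says that $A$ is convex in some left ordering of
$G$. Examples include the maximal cyclic subgroups and, for each $r$, the
subgroups that are maximal among those of rank at most $r$.

\begin{thm}\label{thm:subgroups}
Let $A$ and $B$ be subgroups of finite ranks $r,s\geq1$ in a free group $F$, and
suppose $A$ is left relatively convex. Then
\[
\sum_{BgA\,\in\, B\backslash F/A}\rank(B\cap gAg^{-1})\ \leq\ rs+(r-1)(s-1).
\]
The sum is at most $(2r-1)(s-1)$ unless $B$ has a free basis whose elements are
conjugate into $A$. In the free group of rank two, both bounds are attained for
all $r$ and $s$, with every intersection cyclic.
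\end{thm}

Some hypothesis on $A$ is needed, since the sum equals $n$ when
$A=B=\langle a^n\rangle$ for a basis element $a$. For cyclic $A$, convexity is
equivalent to being closed under roots. In higher rank it is a stronger
condition, and we have not been able to decide whether closure under roots
suffices. See Remark~\ref{rem:open}.

Both theorems follow from Theorem~\ref{thm:stacked}, which concerns ``stacked
diagrams'' and also applies to free products. An ordering of $\Lambda$ is a
stacking in the sense of \cite{LW}. The count of top edges in
Section~\ref{sec:lemmas} adapts an argument from that paper, and the use of
lowest edges to find free faces comes from \cite{HW,LW}. The difficulty in
higher rank is that many cycles can lie entirely on top without having a free
face. We count these cycles by recording the interval of heights that each one
occupies and applying Dilworth's theorem. Section~\ref{sec:orderable} supplies
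orderable graphs, and Section~\ref{sec:algebra} contains the translation to
subgroups.

\section{Definitions}

\subsection{Graphs}
The sets of vertices and edges of a graph $Y$ are $\vertices(Y)$ and
$\edges(Y)$. An edge $f$ runs from $\iota f$ to $\tau f$. Maps of graphs are
combinatorial and preserve directions. A \emph{circle} is a finite connected
graph in which every vertex has valence two, with edges directed arbitrarily. A
\emph{cycle} in $Y$ is an immersion of a circle into $Y$. The \emph{core} of $Y$
is the union of the images of its cycles. Every vertex of the core has valence
at least two there. Deleting an edge never removes its endpoints.

\subsection{Stacked diagrams}
\begin{defn}[Stacked diagram]\label{defn:stacked}
A \emph{stacked diagram} consists of immersions of finite graphs
\[
\Lambda\xleftarrow{\ p\ }\Theta\xrightarrow{\ q\ }\Gamma,
\]
an enumeration $e_1,\dots,e_N$ of $\edges(\Lambda)$, and a total order on
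$q^{-1}(v)$ for each vertex $v$ of $\Gamma$, subject to the condition below.
We give $e_j$ the \emph{height} $j$, and an edge $f$ of $\Theta$ has the height
$h(f)$ of $p(f)$. Whenever $f\neq f'$ are edges with $q(f)=q(f')$, we require
that $h(f)\neq h(f')$ and that
\[
h(f)<h(f')\quad\Longrightarrow\quad \iota f<\iota f'\ \text{ and }\ \tau f<\tau f'.
\]
\end{defn}

\begin{exmp}\label{exmp:product}
Let $\Lambda$ and $\Gamma$ be finite labeled digraphs, and fix an ordering of
$\Lambda$. Let $p,q$ be the projections of $\Theta=\Lambda\otimes\Gamma$.
Enumerate $\edges(\Lambda)$ so that edges with the same letter appear in the
order of their initial vertices. Order each vertex fiber of $q$ by the first
coordinate. The result is a stacked diagram.
\end{exmp}

\subsection{Exposed components}
Fix a stacked diagram and a subgraph $\Omega\subset\Theta$. A vertex of $\Omega$
is \emph{top in $\Omega$} if it is the greatest vertex of $\Omega$ in its
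$q$-fiber. An edge of $\Omega$ is \emph{top in $\Omega$} if it is the highest
edge of $\Omega$ in its $q$-fiber. Definition~\ref{defn:stacked} implies that
every edge of $\Omega$ incident with a top vertex is top.

A component of $\Omega$ is \emph{exposed in $\Omega$} if all its vertices are top
in $\Omega$. In that case all its edges are top as well, and $q$ embeds it in
$\Gamma$.

\subsection{Collapsing sequences}\label{sub:collapse}
Suppose $\Gamma$ is connected and $\beta_1(\Gamma)=s$. A \emph{collapsing
sequence} is a sequence of circles $C_1,\dots,C_t\subset\Theta$, each embedded by
$q$, together with edges $f_i$ of $C_i$ such that $q(f_i)$ does not lie in
$q(C_l)$ for $l>i$.

Delete $q(f_1),\dots,q(f_t)$ from $\Gamma$ in this order. The circle $q(C_i)$ is
still present when $q(f_i)$ is deleted, so the resulting graph is connected and
has first Betti number $s-t$. In particular $t\leq s$. The diagram
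\emph{collapses} if it has a collapsing sequence with $t=s$. Attaching $2$-cells
to $\Gamma$ along these circles then gives a complex that collapses to a tree
through the free faces $q(f_1),\dots,q(f_s)$.

Set $\epsilon=1$ if the diagram collapses, and $\epsilon=0$ otherwise. Every
collapsing sequence then has length at most $s-1+\epsilon$.

\section{Top edges and staggered cycles}\label{sec:lemmas}

We need one count in $\Gamma$ and one in $\Lambda$. When $\Omega$ is a union of
circles, the first is the count of top arcs in \cite{LW}.

\begin{lem}\label{lem:top}
In a stacked diagram, let $\Omega\subset\Theta$ be a nonempty subgraph with no
tree component. Let $D$ be a set of edges that are top in $\Omega$ and lie in
unexposed components of $\Omega$. If deleting $D$ disconnects no component of
$\Omega$, then
\[
|D|\leq\beta_1(q(\Omega))-1.
\]
\end{lem}

\begin{proof}
For a component $K$ of $\Omega$, let $E_K$ and $V_K$ be the numbers of its edges
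and vertices that are top in $\Omega$. We claim that
$E_K-V_K\geq|D\cap\edges(K)|$.

If $K$ is exposed, then $E_K-V_K=-\chi(K)\geq0$ and $K$ contains no edge of $D$.
Otherwise, choose a spanning tree of $K-D$ and root it at a vertex that is not
top. Assign to each top vertex the first edge of its path to the root. These
edges are distinct, they are top, and they are not in $D$. This proves the
claim.

The top vertices and top edges map bijectively to the vertices and edges of
$q(\Omega)$. Summing over $K$ gives
$|D|\leq-\chi(q(\Omega))\leq\beta_1(q(\Omega))-1$.
\end{proof}

The second count can be deduced from the results on staggered complexes in
\cite{HW}. We give a direct argument.

\begin{lem}\label{lem:staggered}
Let $\Delta$ be a finite graph whose edges are totally ordered. Let
$\gamma_1,\dots,\gamma_k$ be cycles in $\Delta$ whose least and greatest edges
satisfy
\[
\min\gamma_1<\dots<\min\gamma_k,\qquad \max\gamma_1<\dots<\max\gamma_k.
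\]
Then $k\leq\beta_1(\Delta)$.
\end{lem}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Let $\Delta_i$ be the union of
the images of $\gamma_i,\dots,\gamma_k$, and let $\Delta_{k+1}$ be empty.

Suppose that, for some $i$, the component of $\Delta_i$ containing the image of
$\gamma_i$ is a circle $Z$. Any cycle in $Z$ covers $Z$, and so traverses
$\min\gamma_i$. Hence no $\gamma_l$ with $l>i$ meets $Z$. It follows that the edge
$\max\gamma_i$ is traversed by no $\gamma_l$ with $l\neq i$. Deleting this edge
lowers $\beta_1(\Delta)$ by one, and induction applies to the other $k-1$ cycles.

Suppose there is no such $i$. We have
$-2\chi(\Delta_i)=\sum_v(\deg_{\Delta_i}(v)-2)$, a sum of nonnegative terms, so
$-\chi(\Delta_i)\geq-\chi(\Delta_{i+1})$. If equality held, then $\Delta_{i+1}$
would be a union of components of $\Delta_i$, and all other components would be
circles. The edge $\min\gamma_i$ lies in one of these other components, contrary
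to our assumption. Each inequality is therefore strict, and
$k\leq-\chi(\Delta_1)\leq\beta_1(\Delta)$.
\end{proof}

\section{Counting cycles in a stacked diagram}\label{sec:count}

\begin{thm}\label{thm:stacked}
Let $\Lambda\leftarrow\Theta\rightarrow\Gamma$ be a stacked diagram in which
$\Lambda$ and $\Gamma$ are connected, with $\beta_1(\Lambda)=r\geq1$ and
$\beta_1(\Gamma)=s\geq1$. With $\epsilon$ as in Section~\ref{sub:collapse},
\[
\beta_1(\Theta)\ \leq\ (r-1)(s-1)+r(s-1+\epsilon).
\]
\end{thm}

We fix such a diagram throughout this section.

\subsection{The height filtration}
For $0\leq j\leq N$, let $\Lambda_j$ consist of all vertices of $\Lambda$ and the
edges $e_1,\dots,e_j$. Let $\Theta_j$ be the core of $p^{-1}(\Lambda_j)$. These
cores increase with $j$. A height $j\geq1$ has one of three types:
\begin{enumerate}
\item It is \emph{idle} if $e_j$ joins two different components of
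$\Lambda_{j-1}$, at least one of which is a tree.
\item It is \emph{circular} if both ends of $e_j$ lie in the same tree component
of $\Lambda_{j-1}$.
\item It is \emph{branching} if neither end of $e_j$ lies in a tree component of
$\Lambda_{j-1}$.
\end{enumerate}

The sum of $\max\{\beta_1-1,0\}$ over the components of $\Lambda_j$ increases by
one at a branching height and is otherwise unchanged. There are thus exactly
$r-1$ branching heights.

If $j$ is idle, then no cycle of $\Lambda_j$ traverses $e_j$, so $\Theta_j$ has no
edge of height $j$.

If $j$ is circular, then the component of $\Lambda_j$ containing $e_j$ has as its
core a circle $Z_j$ through $e_j$. The circles $Z_j$ are pairwise disjoint, since
$Z_j-e_j$ lies in a tree component of $\Lambda_{j-1}$. Each component of
$\Theta_j$ with an edge of height $j$ immerses into $Z_j$, and so it is a circle
covering $Z_j$. Let $\Omega_j$ be the union of those among these circles that are
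unexposed in $\Theta_j$.

Finally, let $U$ be the union, over all $j$, of the exposed components of
$\Theta_j$.

\begin{lem}\label{lem:U}
\begin{enumerate}
\item Let $C\subset U$ be a circle whose greatest height is $j$. Then $q$ embeds
$C$, and every edge of $C$ is top in $\Theta_j$.
\item For each circular height $j$, the graph $\Omega_j$ is disjoint from $U$.
\end{enumerate}
\end{lem}

\begin{proof}
If a component of $\Theta_i$ meets a component of $\Theta_{i'}$ and $i\leq i'$,
then the first lies in the second. Hence each component of $U$ is an exposed
component of some $\Theta_i$. For the component containing $C$ we have $i\geq j$,
and (1) follows since $C\subset\Theta_j\subset\Theta_i$.

Suppose a circle $K$ of $\Omega_j$ meets an exposed component $K'$ of
$\Theta_i$. If $i\geq j$, then $K\subset K'$, which makes $K$ exposed in
$\Theta_j$. If $i<j$, then $K'$ is a proper subgraph of the circle $K$, so $K'$
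contains no cycle. Both are impossible.
\end{proof}

\begin{lem}\label{lem:first count}
We have
\[
\beta_1(\Theta)\ \leq\ (r-1)(s-1)+\beta_1(U)+
\sum_{j\ \mathrm{circular}}\beta_1(\Omega_j).
\]
\end{lem}

\begin{proof}
Build a spanning forest $T$ of $\Theta$ by examining the edges in order of
nondecreasing height, keeping each edge that does not close a circle. Each of the
$\beta_1(\Theta)$ edges $f$ outside $T$ lies on a unique circle
$S_f\subset T\cup f$, and $S_f\subset\Theta_{h(f)}$.

If $f$ lies in an exposed component of $\Theta_{h(f)}$, then $S_f\subset U$. The
circles $S_f$ are independent in homology, so there are at most $\beta_1(U)$ such
edges.

Let $D_j$ be the set of remaining edges outside $T$ with height $j$. These edges
are top in $\Theta_j$ and lie in unexposed components. Deleting them disconnects
no component of $\Theta_j$, because the paths $S_f-f$ survive. If $j$ is idle,
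then $D_j$ is empty. If $j$ is circular, then $D_j$ lies in $\Omega_j$ and has at
most one edge in each circle, so $|D_j|\leq\beta_1(\Omega_j)$. For each of the
$r-1$ branching heights, Lemma~\ref{lem:top} gives $|D_j|\leq s-1$.
\end{proof}

\subsection{Nested intervals}
Build a spanning forest of $U$ in the same manner, but in order of
\emph{nonincreasing} height. Each edge $f$ of $U$ outside this forest closes a
circle $C_f\subset U$. The edge $f$ has least height in $C_f$, and it lies in no
other $C_{f'}$.

Let $\mathcal P$ be the set consisting of the circles $C_f\subset\Theta$ and the
circles $Z_j\subset\Lambda$. Give each $C_f$ the \emph{weight} $1$, and give $Z_j$
the weight $\beta_1(\Omega_j)$. The total weight of $\mathcal P$ is the sum of the
last two terms in Lemma~\ref{lem:first count}.

For $X\in\mathcal P$, let $I(X)$ be the interval from the least to the greatest
height of an edge of $X$. Enumerate the circles $C_f$ arbitrarily, and define a
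strict partial order on $\mathcal P$ by the following relations:
\begin{itemize}
\item $Z_j\prec C_f$ if $I(Z_j)\subseteq I(C_f)$.
\item $C_{f'}\prec C_f$ if $I(C_{f'})\subsetneq I(C_f)$, or if the two intervals
are equal and $C_{f'}$ is enumerated before $C_f$.
\end{itemize}
In particular, every $Z_j$ is a minimal element.

\begin{lem}\label{lem:chain}
Every chain in $\mathcal P$ has total weight at most $s-1+\epsilon$.
\end{lem}

\begin{proof}
Let $g$ be an edge of some $C_{f'}$ with $C_{f'}\prec C_f$, or an edge of some
$\Omega_j$ with $Z_j\prec C_f$. We claim that $q(g)\neq q(f)$. First, $g\neq f$ by
the choice of the circles $C_f$ and by Lemma~\ref{lem:U}(2). Write
$I(C_f)=[m,n]$. Then $g$ lies in $\Theta_n$ and $h(g)\geq m=h(f)$. If
$q(g)=q(f)$, then $h(g)>h(f)$. But $f$ is top in $\Theta_n$ by
Lemma~\ref{lem:U}(1), which proves the claim.

Consequently the circles $C_f$ of a chain, listed in decreasing order, form a
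collapsing sequence with distinguished edges $f$. This proves the lemma for a
chain containing no $Z_j$.

Otherwise the chain contains exactly one $Z_j$, as its least element. Put
$\Omega=\Omega_j$. By the claim, $q(\Omega)$ contains the image of no
distinguished edge. Suppose some circle $K$ of $\Omega$ is exposed in $\Omega$.
Since $K$ covers $Z_j$, it has an edge $g$ whose height is the least occurring in
$\Omega$. As $g$ is also top in $\Omega$, no other edge of $\Omega$ maps to $q(g)$.
Remove $K$ from $\Omega$ and append it to the collapsing sequence, with
distinguished edge $g$. Repeat this as long as possible.

We end with a collapsing sequence of some length $t$, and with $\Omega$ a union
of $k$ circles, none exposed in $\Omega$. The weight of the chain is $t+k$. If
$k=0$, then $t\leq s-1+\epsilon$. If $k>0$, choose an edge of height $j$ in each
circle of $\Omega$. These edges are top in $\Omega$, and $q(\Omega)$ avoids the
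images of the $t$ distinguished edges. Lemma~\ref{lem:top} therefore gives
$k\leq\beta_1(q(\Omega))-1\leq s-t-1$.
\end{proof}

\begin{lem}\label{lem:antichain}
Every antichain in $\mathcal P$ has at most $r$ elements.
\end{lem}

\begin{proof}
Suppose an antichain consists of $k$ circles $C_f$ and $l$ circles $Z_j$. Form
$\Delta$ from $\Lambda$ by deleting the lowest edge of each of these $Z_j$. Since
the $Z_j$ are disjoint, $\beta_1(\Delta)=r-l$.

We claim that each of the $k$ cycles $p\colon C_f\to\Lambda$ lies in $\Delta$.
Suppose instead that one of them traverses the deleted edge of $Z_j$. Then
$\min I(C_f)\leq\min I(Z_j)$. Since $I(Z_j)\not\subseteq I(C_f)$, it follows that
$\max I(C_f)<j$. The cycle thus lies in the component of $\Lambda_{j-1}$
containing $Z_j-e_j$. This is impossible, as that component is a tree.

None of the $k$ intervals $I(C_f)$ contains another, so they can be listed with
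both endpoints strictly increasing. Lemma~\ref{lem:staggered} gives $k\leq r-l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stacked}]
Dilworth's theorem \cite{Dil} states that a finite poset whose antichains have at
most $r$ elements can be partitioned into at most $r$ chains. By
Lemmas~\ref{lem:chain} and~\ref{lem:antichain}, the total weight of $\mathcal P$
is at most $r(s-1+\epsilon)$. Now apply Lemma~\ref{lem:first count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:stacked} to Example~\ref{exmp:product}. We obtain
\eqref{eq:main} in all cases, and \eqref{eq:strict} when $\epsilon=0$. When
$\epsilon=1$, Section~\ref{sub:collapse} provides the required $2$-cells. The last
assertion is Proposition~\ref{prop:sharp} below.
\end{proof}

\section{Equality in every rank}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
For all $r,s\geq1$ there are finite connected labeled digraphs $\Lambda$,
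$\Gamma$, $\Gamma^\circ$, with first Betti numbers $r$, $s$, $s$, such that:
\begin{enumerate}
\item $\Lambda$ and $\Gamma$ are orderable, and $\Lambda\otimes\Gamma$ has
$rs+(r-1)(s-1)$ components that are not trees.
\item $\Lambda\otimes\Gamma^\circ$ has $(2r-1)(s-1)$ components that are not trees,
and the images of its cycles do not span $H_1(\Gamma^\circ;\Z)$.
\end{enumerate}
Each of these components has $\beta_1=1$.
\end{prop}

\begin{proof}
Let $\Sigma$ have vertex set $\Z$ and, for each $i\in\Z$, the edges
\[
5i\xrightarrow{a}5i,\qquad 5i+1\xrightarrow{a}5i+2,\qquad
5i+3\xrightarrow{a}5i+4,
\]
\[
k\xrightarrow{b}k+3\quad\text{for } k\in\{5i,\,5i+1,\,5i+2\}.
\]
Let $\Sigma'$ be obtained by reversing the $b$-edges. The usual order of $\Z$
shows that both graphs are orderable. Each consists of a line, which visits
$\dots,0,3,4,1,2,5,\dots$ in turn, with a loop attached at every multiple of~$5$.

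Let $\Lambda$ be the subgraph of $\Sigma$ induced on $\{0,\dots,5(r-1)\}$, and let
$\Gamma$ be the subgraph of $\Sigma'$ induced on $\{0,\dots,5(s-1)\}$. These are
segments with $r$ and $s$ loops attached.

In $\Sigma\otimes\Sigma'$ there is a loop at $(0,0)$. The other neighbors of this
vertex are $(3,-3)$ and $(-3,3)$, and both have valence one. There is also a
circle of length twelve:
\begin{align*}
(0,3)&\xrightarrow{a}(0,4)\xrightarrow{b}(3,1)\xrightarrow{a}(4,2)
\xleftarrow{b}(1,5)\xrightarrow{a}(2,5)\xrightarrow{b}(5,2)\\
&\xleftarrow{a}(5,1)\xleftarrow{b}(2,4)\xleftarrow{a}(1,3)
\xrightarrow{b}(4,0)\xleftarrow{a}(3,0)\xleftarrow{b}(0,3).
\end{align*}
Each of its vertices has a coordinate of valence two, so this circle is an entire
component. Its twelve vertices are pairwise distinct modulo $5$. Hence the
translates of the loop and of the circle by $5\Z\times5\Z$ all lie in different
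components. The product $\Lambda\otimes\Gamma$ contains $rs$ translates of the loop
and $(r-1)(s-1)$ translates of the circle.

For $s\geq2$, let $\Gamma^\circ$ be the quotient of $\Sigma'$ by translation
through $5(s-1)$. It is a circle with $s-1$ loops attached. The product
$\Lambda\otimes\Gamma^\circ$ contains $r(s-1)$ translates of the loop and
$(r-1)(s-1)$ translates of the circle, again in different components. For $s=1$,
let $\Gamma^\circ$ be a single $b$-loop. In either case $\Gamma^\circ$ has a cycle
with nonzero exponent sum in $b$, whereas $\Lambda$ has none. So the cycles of the
product do not span $H_1(\Gamma^\circ;\Z)$, and $\epsilon=0$.

In both products, the components we have found already attain the bound of
Theorem~\ref{thm:stacked}. They therefore have $\beta_1=1$, and all other
components are trees.
\end{proof}

\section{Maximal is orderable}\label{sec:orderable}

Any subgraph of the Cayley graph of a left-orderable group is orderable. More
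generally, so is any subgraph of a Schreier graph of an action on the line by
increasing homeomorphisms. The following criterion is a graph version of a
theorem of Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}. We include its proof, a
cyclic covering argument like the one in \cite{LW}, for completeness.

A \emph{quotient} of $\Lambda$ is a labeled digraph $\Delta$ with a
label-preserving surjection $\Lambda\to\Delta$. It is \emph{proper} if two vertices
are identified.

\begin{prop}\label{prop:maximal}
Let $\Lambda$ be a finite connected labeled digraph. If
$\beta_1(\Delta)>\beta_1(\Lambda)$ for every proper quotient $\Delta$, then
$\Lambda$ is orderable.
\end{prop}

\begin{proof}
The quotient with one vertex is orderable. Let $\Delta$ be an orderable quotient
with as many vertices as possible, and suppose it is proper. Then some nonzero
class $[c]\in H^1(\Delta;\Z)$ pulls back to zero on $\Lambda$. Let $\widehat\Delta$
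be the associated cover, with vertex set $\vertices(\Delta)\times\Z$ and with edges
from $(\iota e,n)$ to $(\tau e,n+c(e))$. The lexicographic order shows that
$\widehat\Delta$ is orderable.

The map $\Lambda\to\Delta$ lifts to $\widehat\Delta$, and the image of the lift is
an orderable quotient. By the choice of $\Delta$, this image has just one vertex
over each vertex of $\Delta$. The second coordinates of these vertices exhibit $c$
as a coboundary, a contradiction.
\end{proof}

This applies to the circle labeled by a cyclically reduced word that is not a
proper power. Indeed, a proper quotient with $\beta_1\leq1$ would be a circle that
it covers with degree greater than one.

\begin{lem}\label{lem:convex}
Let $\Lambda$ be a finite connected orderable labeled digraph, and let $F$ be the
free group on a finite alphabet containing its letters. Then $A=\pi_1\Lambda$ is
left relatively convex in $F$.
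\end{lem}

\begin{proof}
The Schreier graph of $A\backslash F$ is obtained from $\Lambda$ by attaching a
sequence of edges, each with one new endpoint. The ordering extends at every step.
For a new edge $v\xrightarrow{a}v'$, place $v'$ above the ends of the $a$-edges
that start below $v$, and below the ends of those that start above $v$. A new
incoming edge is treated symmetrically. We obtain an order on $A\backslash F$ that
is invariant under right multiplication, and inversion transfers it to $F/A$.
\end{proof}

\section{Connection to intersections of subgroups}\label{sec:algebra}

Stacked diagrams also arise from actions on trees. The following statement
applies, for instance, to finitely generated subgroups of a free product that meet
every conjugate of a factor trivially.

\begin{thm}\label{thm:tree}
Let $G$ act on a tree $T$ without inversions and with trivial edge stabilizers.
Let $A$ and $B$ be subgroups that act freely and have finite ranks $r,s\geq1$.
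If $A$ is left relatively convex in $G$, then
\[
\sum_{BgA\,\in\, B\backslash G/A}\rank(B\cap gAg^{-1})\ \leq\ rs+(r-1)(s-1).
\]
The sum is at most $(2r-1)(s-1)$ unless $B$ has a free basis whose elements are
conjugate into $A$.
\end{thm}

\begin{proof}
Direct the edges of $T$ equivariantly, and fix an invariant order on $G/A$. Let
$T_A$ and $T_B$ be the minimal invariant subtrees of $A$ and $B$. Set
$\Lambda=A\backslash T_A$ and $\Gamma=B\backslash T_B$. Let
\[
\Theta=B\,\Big\backslash\bigsqcup_{gA}\ \{gA\}\times(gT_A\cap T_B),
\]
where the union is over the cosets for which $gT_A\cap T_B$ contains an edge. The
formulas $p(gA,x)=Ag^{-1}x$ and $q(gA,x)=Bx$ define immersions of $\Theta$ into
$\Lambda$ and $\Gamma$. The components of $\Theta$ correspond to distinct double
cosets $BgA$, and have fundamental groups $B\cap gAg^{-1}$. Every double coset with
nontrivial intersection occurs, since the axis of a nontrivial element of the
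intersection lies in $gT_A\cap T_B$. The sum in question is thus
$\beta_1(\Theta)$.

A lift to $T_B$ of a vertex or edge of $\Gamma$ identifies its $q$-fiber with a
subset of $G/A$. The resulting order on the fiber does not depend on the lift, and
it is preserved on passing from edges to their endpoints.

Choose a representative $e$ of each $G$-orbit of edges. As the stabilizer of $e$ is
trivial, each edge of $\Lambda$ arising from this orbit equals $Ag^{-1}e$ for a
unique coset $gA$. Enumerate $\edges(\Lambda)$ so that the edges arising from each
orbit appear in the order of their cosets. Over an edge $ke$ of $T_B$, the edge
$(gA,ke)$ maps to the edge of $\Lambda$ with coset $k^{-1}gA$. Hence the height is
strictly increasing on each edge fiber of $q$. In particular $\Theta$ is finite,
and we have a stacked diagram, to which Theorem~\ref{thm:stacked} applies.

Suppose $\epsilon=1$, and let $C_1,\dots,C_s$ be a collapsing sequence. The edges
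$q(f_i)$ form the complement of a spanning tree of $\Gamma$, and so determine a
basis $x_1,\dots,x_s$ of $B$. Up to conjugacy and inversion, $q(C_i)$ represents an
element $x_iu_i$ with $u_i\in\langle x_{i+1},\dots,x_s\rangle$. These elements form
a basis of $B$, and each of them is conjugate into $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Apply Theorem~\ref{thm:tree} to a Cayley tree of $F$. For equality, take the
subgroups of $\langle a,b\rangle$ given by the graphs in
Proposition~\ref{prop:sharp}, and use Lemma~\ref{lem:convex}. Explicitly, the first
bound is attained by
\[
A=\langle u^iau^{-i}: 0\leq i<r\rangle,\qquad
B=\langle v^jav^{-j}: 0\leq j<s\rangle,
\]
where $u=bab^{-1}ab$ and $v=b^{-1}abab^{-1}$.
\end{proof}

We close with a statement that does not mention orderings. For $r=1$ its
hypothesis says that $A$ is a maximal cyclic subgroup.

\begin{cor}
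Let $A$ and $B$ be subgroups of finite ranks $r,s\geq1$ in a finitely generated
free group $F$. Suppose $A$ is maximal among the subgroups of rank at most $r$.
Then at most $rs+(r-1)(s-1)$ double cosets $BgA$ satisfy $B\cap gAg^{-1}\neq1$.
\end{cor}

\begin{proof}
A proper quotient of the based Stallings graph of $A$ represents a strictly larger
subgroup, and so has first Betti number greater than $r$. Apply
Proposition~\ref{prop:maximal}, Lemma~\ref{lem:convex} and
Theorem~\ref{thm:subgroups}.
\end{proof}

\begin{rem}[Isolated subgroups]\label{rem:open}
An order-preserving bijection fixes each of its periodic points. Hence a left
relatively convex subgroup is \emph{isolated}: if $g^n\in A$ for some $n\geq1$,
then $g\in A$. The converse fails in rank two. Let $\Lambda$ have the edges
$1\xrightarrow{a}2\xrightarrow{a}3$ and $2\xrightarrow{b}3\xrightarrow{b}1$. The
complement of the diagonal in $\Lambda\otimes\Lambda$ is a forest, so
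$\pi_1\Lambda$ is malnormal and therefore isolated. Yet in an ordering of
$\Lambda$, the three relations $1<2$, $2<3$ and $3<1$ would be equivalent. Our
proof does not apply to such subgroups, and we leave open whether the first bound
of Theorem~\ref{thm:subgroups} holds for every isolated $A$.
\end{rem}

\end{document}
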